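\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\db}{\overline\partial}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of Bergman kernel asymptotics]
{A short proof of the Bergman kernel asymptotics on punctured Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bergman kernel function, singular Hermitian metric, punctured Riemann surface}

\begin{abstract}
We give a short proof of the estimate of Coman, Klevtsov and Marinescu for the
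Bergman kernel function near the punctures of a Riemann surface. Both bounds come from
Pythagoras' theorem, applied to one explicit section. The argument is self-contained,
and it yields a smaller error on a larger region.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

This paper concerns the leading term of the Bergman kernel function near a singularity
of the metrics. For a positive line bundle $(L,h)$ over a compact Riemann surface with
area form $\omega$, the Bergman kernel function of $L^p$ satisfies
\[
P_p\sim p\,b\quad\text{as }p\to\infty,\qquad\text{where }\ b:=\frac{c_1(L,h)}{\omega}\,.
\]
This goes back to Tian \cite{Ti90}, and Catlin \cite{Ca99} and Zelditch \cite{Z98}
found a full expansion. On non-compact manifolds, suitable curvature assumptions give
the expansion on compact subsets \cite[Chapter 6]{MM07}. Auvray, Ma and Marinescu
\cite{AMM} described $P_p$ near a puncture where the metric is the Poincar\'e metric.
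Coman, Klevtsov and Marinescu \cite{CKM} allowed far more general singularities.
Their hypotheses, which we keep, are these.

\medskip

(A) $\Sigma=\{x_j\}$ is a closed discrete subset of a Riemann surface $X$, and
$Y:=X\setminus\Sigma$. Distances are measured in a fixed smooth Hermitian metric
$\Omega$ on $X$.

\smallskip

(B) $Y$ carries a $\cC^2$ Hermitian metric $\omega$ with $\omega\geq c\,\Omega$ and
$\ric_\omega\geq-2\pi B\omega$, for a positive continuous function $c$ on $X$ and a
constant $B>0$.

\smallskip

(C) $L\to X$ is a holomorphic line bundle, and $L|_Y$ carries a $\cC^3$ Hermitian
metric $h$ with $c_1(L,h)\geq2\varepsilon\omega$, for a constant $\varepsilon>0$.

\medskip

Sections of $L^p$ over $Y$ have the norm $\|S\|^2=\int_Y|S|^2_{h_p}\,\omega$, where
$h_p=h^{\otimes p}$. The holomorphic sections of finite norm form a Hilbert space
$H_p=H^0_{(2)}(Y,L^p)$, and $P_p=\sum_\ell|S_\ell|^2_{h_p}$ for any orthonormal basis
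$\{S_\ell\}$ of $H_p$.

Fix a puncture $x_j$ and a coordinate $z$ centered at $x_j$. Let $R>0$ be such that the
closed disc $\{|z|\leq2R\}$ lies in the chart and contains no other puncture. We identify
points with their coordinates and put $U=\{0<|z|<2R\}$. Given a holomorphic frame $\xi$
of $L$ on $\{|z|<2R\}$, write on $U$
\[
|\xi|_h=e^{-\varphi},\qquad\varphi=\nu\log|z|+\psi,\qquad\omega=\rho\,dm(z),
\]
where $\nu\in\R$ and $dm(z)=\frac i2\,dz\wedge d\bar z$. The singularity is restricted by
\begin{equation}\label{e:hyp}
|D^3\psi(z)|\leq A|z|^{-\alpha},\qquad|D\rho(z)|\leq A|z|^{-\beta}\qquad(z\in U),
\end{equation}
with constants $A>0$ and $\alpha,\beta\geq0$. Here $D^k$ denotes the collection of
real derivatives of order $k$. The main result of \cite{CKM} reads as follows.

\begin{Theorem}[{\cite[Theorem 1.1]{CKM}}]\label{T:ckm}
Assume {\rm(A)--(C)} and \eqref{e:hyp}, and put $\delta=\max\{8/3,8\beta/3,8\alpha\}$.
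There is $C_j>1$ such that, whenever $0<|x|<R$, $d=\dist(x,x_j)$ and $p>C_jd^{-\delta}$,
\[
\Big|\frac{P_p(x)}{p\,b(x)}-1\Big|\leq C_j\big(p^{-1/8}d^{-\alpha}+p^{-3/8}d^{-\beta}\big).
\]
\end{Theorem}

Our argument leads directly to a stronger statement, from which Theorem \ref{T:ckm}
follows by comparing exponents.

\begin{Theorem}\label{T:main}
Assume {\rm(A)--(C)} and \eqref{e:hyp}. For $p\geq1$ and $0<|x|<R$ put
\[
\eta=p^{-1/2}\big(|x|^{-\alpha}+|x|^{-\beta}\big)+p^{-3/2}|x|^{-3}.
\]
There is $C>1$, independent of $p$ and $x$, such that
\[
\Big|\frac{P_p(x)}{p\,b(x)}-1\Big|\leq C\eta\qquad\text{whenever }\ \eta\leq1/C.
\]
\end{Theorem}

The idea is to write down a section $u$, supported near $x$, whose inner product with
any $S\in H_p$ is \emph{exactly} a known multiple of $S(x)$. If $\Pi$ is the orthogonal
projection onto $H_p$, then $P_p(x)$ is a known multiple of
\[
\|\Pi u\|^2=\|u\|^2-\|u-\Pi u\|^2.
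\]
The first term on the right is nearly a Gaussian integral. The second is small because
$u$ is nearly holomorphic.

The proof in \cite{CKM} follows Berndtsson \cite{Be03} and treats the two bounds
separately. The upper bound comes from a sub-mean value inequality. For the lower bound
one cuts off a frame and corrects it by solving a $\db$-equation, using Demailly's theorem
and a complete K\"ahler metric supplied by the Behnke--Stein theorem. One then estimates
the correction at $x$, bounds the resulting quotient, and balances the errors by a choice
of radius. Here one identity gives both bounds, and no correction has to be estimated
pointwise. The only global input is Lemma \ref{L:H}, which we prove from Stokes' theorem
and Weyl's lemma.

The ingredients are classical, and our contribution is the way they are combined.
Writing the Bergman kernel as the projection of a radial bump function is a device of
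Kerzman \cite{Ke72}, used for weighted kernels by Delin \cite{De98} and Dall'Ara \cite{DA15}.
The closest method is that of Berman, Berndtsson and Sj\"ostrand \cite{BBS} (see also
\cite{HKSX}), who project a cut-off local kernel to obtain the full expansion for smooth
metrics. Their kernel reproduces only approximately, and their argument uses both an a
priori upper bound for $P_p$ and a pointwise estimate of the correction. Recently,
B{\l}ocki and Darvas \cite{BD26} and Testorf \cite{Te26} derived lower bounds with the
sharp leading constant on compact manifolds from optimal forms of the Ohsawa--Takegoshi
theorem. We need no extension theorem.

Section \ref{S:prelim} fixes notation and proves the $L^2$-estimate. The theorems are
proved in Section \ref{S:proof}. Section \ref{S:appl} specializes to logarithmic
singularities and shows by two examples how far the result can be pushed.

\section{Preliminaries}\label{S:prelim}

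\subsection{Weights and curvature}
By the Cauchy--Schwarz inequality and its case of equality,
\begin{equation}\label{e:var}
P_p(x)=\sup\big\{|S(x)|^2_{h_p}:\ S\in H_p,\ \|S\|\leq1\big\}.
\end{equation}
In this section $z$ is any local coordinate on $Y$ and $\xi$ is any local holomorphic
frame of $L$, with $|\xi|_h=e^{-\varphi}$ and $\omega=\rho\,dm(z)$. Put
$\xi^p=\xi^{\otimes p}$ and $\Phi=2p\varphi-\log\rho$. Then $\Phi$ is of class $\cC^2$ and
\[
|\xi^p|^2_{h_p}\,\omega=e^{-\Phi}\,dm(z).
\]
Since $c_1(L,h)=\frac i\pi\partial\db\varphi$ and $\ric_\omega=-i\partial\db\log\rho$,
assumptions (B) and (C) give
\begin{equation}\label{e:curv}
\Phi_{z\bar z}\,dm(z)=\pi p\,c_1(L,h)+\tfrac12\ric_\omega\geq\pi\varepsilon p\,\omega
\qquad\text{for }\ p\geq B/\varepsilon.
\end{equation}

\subsection{An $L^2$-estimate}
The next lemma is a case of H\"ormander's estimate \cite{Ho65}. We include the standard
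one-dimensional argument (compare \cite{Be10}), which requires no completeness.

\begin{Lemma}\label{L:H}
Let $p\geq B/\varepsilon$, and let $u=f\xi^p$ be a $\cC^1$ section with compact support in
a chart of $Y$. Then
\[
\|u-\Pi u\|^2\leq I:=\int\frac{|f_{\bar z}|^2}{\Phi_{z\bar z}}\,e^{-\Phi}\,dm(z).
\]
\end{Lemma}

\begin{proof}
Let $v$ be a compactly supported $\cC^2$ section of $T^{1,0}Y\otimes L^p$, written locally
as $v=a\,\partial_z\otimes\xi^p$, and put $a'=a_z-\Phi_za$. The formula
$|v|^2=|a|^2e^{-\Phi}$ defines a Hermitian metric on this bundle. Let $\nabla$ be its Chern
connection. The contraction of $\nabla^{1,0}v$ and the pointwise product of $\nabla v$
with $v$ are
\[
Tv=a'\xi^p\qquad\text{and}\qquad\sigma=\bar a\,e^{-\Phi}(a'\,dz+a_{\bar z}\,d\bar z),
\]
so both are globally defined. From $(\bar ae^{-\Phi})_{\bar z}=\overline{a'}e^{-\Phi}$ and
$(a')_{\bar z}=a_{z\bar z}-\Phi_za_{\bar z}-\Phi_{z\bar z}a$ we get
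\[
d\sigma=\big(|a_{\bar z}|^2+\Phi_{z\bar z}|a|^2-|a'|^2\big)e^{-\Phi}\,dz\wedge d\bar z.
\]
By Stokes' theorem, $\int_Y\Phi_{z\bar z}|a|^2e^{-\Phi}dm\leq\|Tv\|^2$. As
$\Phi_{z\bar z}>0$ everywhere, integration by parts and the Cauchy--Schwarz inequality yield
\begin{equation}\label{e:dual}
|\langle u,Tv\rangle|=\Big|\int f_{\bar z}\,\bar a\,e^{-\Phi}dm\Big|\leq I^{1/2}\,\|Tv\|.
\end{equation}

Suppose that an $L^2$ section, locally $g\xi^p$, is orthogonal to every $Tv$. Taking
$a=\bar\theta e^{\Phi}$, with $\theta$ a test function in a chart, gives
$\int g\,\theta_{\bar z}\,dm=0$. So the section is holomorphic, by Weyl's lemma. Hence
$u-\Pi u\in H_p^\perp$ is an $L^2$-limit of sections $Tv$, and \eqref{e:dual} gives
$\|u-\Pi u\|^2=\langle u,u-\Pi u\rangle\leq I^{1/2}\|u-\Pi u\|$.
\end{proof}

\section{Proof of main results}\label{S:proof}

We return to the coordinate and the frame of the Introduction. The letter $C$ and the
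symbol $O(\cdot)$ refer to constants independent of $p$ and $x$. Since $\omega\geq c\,\Omega$
and $\{|z|\leq2R\}$ is compact, there is $c_0>0$ with $\rho\geq c_0$ on $U$.

\begin{proof}[Proof of Theorem \ref{T:main}]
We have $\eta\geq p^{-1/2}R^{-\alpha}$, so $p$ is large when $\eta$ is small. We may
therefore assume $\eta\leq1$ and $p\geq B/\varepsilon$. Write $b=b(x)$.

\medskip

\emph{Step 1. Comparison with a Gaussian.}
Put $\lambda=2\varphi_{z\bar z}(x)=\pi b\rho(x)\geq2\pi\varepsilon c_0$, and let $\tau$ be
$2\psi$ minus its Taylor polynomial of degree two at $x$. The function
$2\varphi-\lambda|z-x|^2-\tau$ is harmonic on the disc $\{|z-x|<|x|\}\subset U$, so it equals
$2\operatorname{Re}F$ with $F$ holomorphic there. The frame $\xi_x=e^F\xi$ satisfies
$|\xi_x|^2_h=e^{-\lambda|z-x|^2-\tau}$. In the coordinate $w=\sqrt p\,(z-x)$ this gives
\begin{equation}\label{e:gauss}
|\xi_x^p|^2_{h_p}\,\omega=\frac{e^{-E}}{pb}\,d\gamma,\qquad
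d\gamma:=\frac\lambda\pi\,e^{-\lambda|w|^2}dm(w),\qquad
E:=p\tau-\log\frac{\rho}{\rho(x)}\,.
\end{equation}
Here $\gamma$ is a probability measure on $\C$. Each moment
$\int|w|^kd\gamma=\Gamma(1+k/2)\lambda^{-k/2}$, $k\geq0$, is bounded independently of $p$ and $x$.

Let $\Delta=\{8\eta|w|^3\leq1\}$. Since $\eta\geq(\sqrt p\,|x|)^{-3}$, we have
$|z-x|\leq|x|/2$ on $\Delta$. There \eqref{e:hyp} gives
$|D_z\tau|\leq C|x|^{-\alpha}|z-x|^2$ and $|D_z\log\rho|\leq C|x|^{-\beta}$.
As $E$ vanishes at $w=0$, we obtain
\begin{equation}\label{e:E}
|D_wE|\leq C\eta\,(1+|w|^2),\qquad|E|\leq C\eta\,(|w|+|w|^3)\leq C\qquad\text{on }\Delta.
\end{equation}

\medskip

\emph{Step 2. The reproducing section.}
On $\Delta$ define
\[
\chi=(1-8\eta|w|^3)^2,\qquad f=\chi e^E,\qquad u=f\xi_x^p,
\]
and extend them by zero. The extensions are of class $\cC^1$. Let $S\in H_p$ and write
$S=s\,\xi_x^p$ near $\Delta$, so that $|S(x)|_{h_p}=|s(x)|$. The factor $e^E$ in $u$ cancels the
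factor $e^{-E}$ in \eqref{e:gauss}, and $\chi\,d\gamma$ is rotation invariant. By the mean
value property,
\[
\langle S,u\rangle=\frac1{pb}\int s\chi\,d\gamma=\frac{s(x)}{pb}\int\chi\,d\gamma.
\]
Take the supremum of the squared modulus over $\|S\|\leq1$ and use \eqref{e:var}. Together with
Pythagoras' theorem and $pb\,\|u\|^2=\int\chi f\,d\gamma$, this gives the identity
\begin{equation}\label{e:id}
\frac{P_p(x)}{pb}\Big(\int\chi\,d\gamma\Big)^2=pb\,\|\Pi u\|^2
=\int\chi f\,d\gamma-pb\,\|u-\Pi u\|^2.
\end{equation}

\medskip

\emph{Step 3. The terms of \eqref{e:id}.}
We have $0\leq\chi\leq1$ and $|D_w\chi|\leq48\eta|w|^2$. Hence, by \eqref{e:E}, each of
the functions $\chi$, $f$, $\chi f$ has gradient at most $C\eta(1+|w|^2)$ on the whole
$w$-plane. Each equals $1$ at $w=0$, so it differs from $1$ by at most $C\eta(|w|+|w|^3)$.
Therefore
\[
\int\chi\,d\gamma=1+O(\eta),\qquad\int\chi f\,d\gamma=1+O(\eta).
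\]
Now apply Lemma \ref{L:H} with the coordinate $w$ and the frame $\xi_x$. Since
$p\,\omega=\rho\,dm(w)$, inequality \eqref{e:curv} gives $\Phi_{w\bar w}\geq\pi\varepsilon c_0$
on $\Delta$. Thus
\[
pb\,\|u-\Pi u\|^2\leq\frac1{\pi\varepsilon c_0}\int_\Delta|f_{\bar w}|^2e^{-E}\,d\gamma=O(\eta^2).
\]
For small $\eta$, identity \eqref{e:id} now says that $P_p(x)/(pb)=1+O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ckm}]
For $0<|x|<R$ the distance $d$ is bounded, and $C^{-1}|x|\leq d\leq C|x|$. Put
$\vartheta=p^{-1/8}d^{-\alpha}+p^{-3/8}d^{-\beta}$ and suppose that $p>Kd^{-\delta}$ with
$K\geq1$. By the definition of $\delta$, each of $d^{-8\alpha}$, $d^{-8\beta/3}$, $d^{-8/3}$ is at
most $Cd^{-\delta}\leq Cp/K$, with $C$ independent of $K$. Hence
\[
\vartheta\leq CK^{-1/8}\qquad\text{and}\qquad p^{-3/2}d^{-3}\leq Cp^{-3/8}\leq C\vartheta.
\]
Also $p^{-1/2}(d^{-\alpha}+d^{-\beta})\leq\vartheta$, so $\eta\leq C\vartheta\leq CK^{-1/8}$.
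For $K$ large enough, Theorem \ref{T:main} applies and bounds the error by $C\vartheta$.
Take $C_j=K+C$.
\end{proof}

\begin{Remark}
The proof also covers the variant \cite[Theorem 1.2]{CKM} for the canonical bundle. There
$L=K_X$, the metric $h$ is induced by a smooth metric $\omega\geq c\,\Omega$ on $Y$, and the only
curvature assumption is $\ric_\omega\leq-\kappa\omega$ for some $\kappa>0$. Since
$2\pi c_1(L,h)=-\ric_\omega$, condition (C) holds with $\varepsilon=\kappa/(4\pi)$. We used the
lower bound on $\ric_\omega$ only for the inequality in \eqref{e:curv}, which now follows from
\[
\pi p\,c_1(L,h)+\tfrac12\ric_\omega=\pi(p-1)\,c_1(L,h)\geq\pi\varepsilon p\,\omega\qquad(p\geq2).
\]
So, under \eqref{e:hyp}, both theorems hold in this setting too. In the proofs,
$B/\varepsilon$ is replaced by $2$.
\end{Remark}

\section{Applications}\label{S:appl}

\subsection{Logarithmic singularities}
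If $\omega$ and $\psi$ extend across $x_j$ with regularity $\cC^2$ and $\cC^3$ respectively,
then \eqref{e:hyp} holds with $\alpha=\beta=0$ for small $R$. In this case Theorem
\ref{T:ckm} requires $|x|\geq Cp^{-3/8}$. Theorem \ref{T:main} reaches the scale $p^{-1/2}$,
which is the magnetic length in the quantum Hall interpretation of \cite{CKM}.

\begin{Corollary}\label{C:log}
Assume {\rm(A)--(C)} and \eqref{e:hyp} with $\alpha=\beta=0$. There is $C>1$ such that
\[
\Big|\frac{P_p(x)}{p\,b(x)}-1\Big|\leq C\big(p^{-1/2}+(p|x|^2)^{-3/2}\big)
\qquad\text{for }\ Cp^{-1/2}\leq|x|<R.
\]
\end{Corollary}

\subsection{Two examples}
Let $X=\C$, $\Sigma=\{0\}$, $\omega=dm$, and let $L$ be trivial. Both weights below have
$\alpha=\beta=0$ and $b(x)=1/\pi$.

\smallskip

\emph{The scale $p^{-1/2}$ is optimal.} Take $2\varphi=\log|z|+|z|^2$ and $p$ odd. The monomials
$z^k$ with $k\geq(p-1)/2$ form an orthogonal basis of $H_p$, which gives
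\[
\frac{P_p(x)}{p\,b(x)}=G(p|x|^2),\qquad G(y)=e^{-y}\sum_{n\geq0}\frac{y^{n-1/2}}{\Gamma(n+1/2)}\,.
\]
This is one of the Mittag-Leffler profiles of \cite[Section 5]{CKM}. We have
$G'(y)=-e^{-y}y^{-3/2}/(2\sqrt\pi)<0$, and $G(y)\to1$ as $y\to\infty$ by Corollary \ref{C:log}.
So the ratio stays away from $1$ as long as $p|x|^2$ is bounded.

\smallskip

\emph{The exponent $1/2$ in the error is optimal.} Fix $x\neq0$ and $t>0$, and take the $\cC^3$
weight $2\varphi=|z-x|^2+|z-x|^{3+t}$. The elements of $H_p$ extend holomorphically across $0$,
and the weight is radial about $x$. Hence $P_p(x)=\|1\|^{-2}$, and by dominated convergence
\[
\frac{p\,b(x)}{P_p(x)}=\frac1\pi\int_\C e^{-|w|^2-p^{-(1+t)/2}|w|^{3+t}}dm(w)
=1-\Big(\Gamma\big(\tfrac{5+t}2\big)+o(1)\Big)\,p^{-(1+t)/2}.
\]
Since $t$ is arbitrary, no exponent larger than $1/2$ is valid for all $\cC^3$ metrics, even at
a fixed point.

\begin{thebibliography}{HKSX}

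\bibitem[AMM]{AMM} H.~Auvray, X.~Ma and G.~Marinescu, \emph{Bergman kernels on punctured
Riemann surfaces}, Math. Ann. \textbf{379} (2021), 951--1002.

\bibitem[BBS]{BBS} R.~Berman, B.~Berndtsson and J.~Sj\"ostrand, \emph{A direct approach to
Bergman kernel asymptotics for positive line bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem[Be1]{Be03} B.~Berndtsson, \emph{Bergman kernels related to Hermitian line bundles over
compact complex manifolds}, Contemp. Math. \textbf{332} (2003), 1--17.

\bibitem[Be2]{Be10} B.~Berndtsson, \emph{An introduction to things $\db$}, in: Analytic and
algebraic geometry, IAS/Park City Math. Ser. \textbf{17}, Amer. Math. Soc., 2010.

\bibitem[BD]{BD26} Z.~B{\l}ocki and T.~Darvas, \emph{Sharp $C^{1,\bar1}$ estimates in K\"ahler
quantization and non-pluripolar Radon measures}, arXiv:2602.03111.

\bibitem[Ca]{Ca99} D.~Catlin, \emph{The Bergman kernel and a theorem of Tian}, in: Analysis and
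geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bibitem[CKM]{CKM} D.~Coman, S.~Klevtsov and G.~Marinescu, \emph{Bergman kernel asymptotics for
singular metrics on punctured Riemann surfaces}, arXiv:1612.09197.

\bibitem[DA]{DA15} G.~M.~Dall'Ara, \emph{Pointwise estimates of weighted Bergman kernels in
several complex variables}, arXiv:1502.00865.

\bibitem[De]{De98} H.~Delin, \emph{Pointwise estimates for the weighted Bergman projection kernel
in $\C^n$, using a weighted $L^2$ estimate for the $\db$ equation}, Ann. Inst. Fourier
\textbf{48} (1998), 967--997.

\bibitem[HKSX]{HKSX} H.~Hezari, C.~Kelleher, S.~Seto and H.~Xu, \emph{Asymptotic expansion of the
Bergman kernel via perturbation of the Bargmann--Fock model}, arXiv:1411.7438.

\bibitem[Ho]{Ho65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\db$
operator}, Acta Math. \textbf{113} (1965), 89--152.

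\bibitem[Ke]{Ke72} N.~Kerzman, \emph{The Bergman kernel function. Differentiability at the
boundary}, Math. Ann. \textbf{195} (1972), 149--158.

\bibitem[MM]{MM07} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman
kernels}, Progr. Math. \textbf{254}, Birkh\"auser, 2007.

\bibitem[Te]{Te26} J.~Testorf, \emph{Explicit estimates for the Bergman kernel form},
arXiv:2608.03493.

\bibitem[Ti]{Ti90} G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds},
J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem[Ze]{Z98} S.~Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math.
Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
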